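\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A fixed point approach to the ground states\\ of Emden-Fowler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bidaut-V\'eron and Giacomini on the system
\[
-\Delta_p u=|x|^a u^s v^\delta,\qquad -\Delta_q v=|x|^b u^\mu v^m .
\]
It states that, when $s$ and $m$ are subcritical and there is no ground state,
the Dirichlet problem and a certain Robin problem have positive radial solutions
in a ball. Schauder's theorem and one passage to the limit yield both
conclusions together, and in fact all the Robin conditions. No shooting, phase
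space analysis or degree computation is needed. We deduce their results on the
Hamiltonian system and on a nonvariational system. We also prove their nonradial
Liouville theorem by moving spheres, in the whole subcritical range.

\medskip
\noindent\textbf{Keywords} Quasilinear elliptic systems. Ground states. Schauder
fixed point theorem. Pohozaev identities.

\medskip
\noindent\textbf{A.M.S. Subject Classification} 34B15, 35B53, 35J47, 35J92.
\end{abstract}

\section{Introduction}

This paper deals with the positive solutions in $\mathbb R^N$, or in a ball, of
\[
(S)\quad\left\{
\begin{array}{l}
-\Delta_p u=-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=|x|^a u^s v^\delta,\\[2pt]
-\Delta_q v=-\operatorname{div}(|\nabla v|^{q-2}\nabla v)=|x|^b u^\mu v^m .
\end{array}\right.
\]
We keep throughout the assumptions of Bidaut-V\'eron and Giacomini \cite{BG},
namely $\delta,\mu>0$, $s,m\ge0$, and
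\begin{equation}\label{hyp}
1<p,q<N,\qquad p+a>0,\quad q+b>0,\qquad D=\delta\mu-(p-1-s)(q-1-m)>0 .
\end{equation}
A \emph{regular solution} on $(0,R)$ is a positive radial solution with
$u,v\in C^2(0,R)\cap C([0,R))$. When $R=\infty$ it is a radial \emph{ground
state} (G.S.). With $r=|x|$, we write
\[
X=-\frac{ru'}{u},\qquad Y=-\frac{rv'}{v},\qquad
\kappa_p=\frac{N-p}{p-1},\qquad \kappa_q=\frac{N-q}{q-1},
\]
\[
s^*=\frac{N(p-1)+p+pa}{N-p},\qquad m^*=\frac{N(q-1)+q+qb}{N-q}.
\]

Our main object is the general theorem \cite[Theorem 1.1]{BG}, on which the
global existence theorems of that paper rest. It consists of assertions (i) and
(ii) below. In Sections \ref{scal} and \ref{glo} we prove it in the following
stronger form.

\begin{theorem}\label{main}
Let $s<s^*$ and $m<m^*$, and suppose that $(S)$ has no radial G.S. Then for any
$R>0$ and $\sigma,\tau\ge0$ there is a regular solution on $(0,R)$, of class
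$C^1$ on $(0,R]$, such that
\begin{equation}\label{bc}
u(R)+\sigma Ru'(R)=0,\qquad v(R)+\tau Rv'(R)=0 .
\end{equation}
In particular:

(i) some regular solution satisfies $X(R)=\kappa_p$ and $Y(R)=\kappa_q$, with
$0<X<\kappa_p$ and $0<Y<\kappa_q$ on $(0,R)$;

(ii) the Dirichlet problem in $B(0,R)$ has a positive radial solution.
\end{theorem}

Results of this type have been obtained in two ways. Cl\'ement, Man\'asevich and
Mitidieri \cite{CMM}, then Cl\'ement, Fleckinger, Mitidieri and de Th\'elin
\cite{CFMT}, reach (ii) for a smaller range of $s,m$. They compute
Leray-Schauder degrees on a small and on a large ball, after proving a priori
bounds along a homotopy; see the summary in \cite[Appendix]{CGGM}. The other way
is shooting, used by Serrin and Zou \cite{SZ} for the Lane-Emden system. A short
version is due to Li \cite{Li}, see also \cite{Vi}. The theorem of \cite{Li}
concerns the Laplacian, and its nondegeneracy condition fails as soon as $s>0$
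or $m>0$. The only proof we know in the full range is that of \cite{BG}. It
shoots along the unstable manifold of a four-dimensional quadratic system, uses
the phase portrait of the scalar equation, and needs a separate argument for
(ii), where the trajectories blow up.

Here we prescribe \emph{both} the values at the origin and the boundary
conditions, and we put an unknown coefficient in front of each nonlinearity. The
solutions then take their values in $[0,1]$ by construction, and Schauder's
theorem applies directly. The initial value problem plays no part, and (i), (ii)
are two choices of $(\sigma,\tau)$. Normalizing an operator in order to find an
eigenvector by Schauder's theorem is a classical device \cite{Kr}, and our
passage to the limit is a form of the rescaling of Gidas and Spruck \cite{GS}.
Apart from the theorems of Schauder and Ascoli, the proof uses only calculus.

For the applications we also recall the proof of \cite[Proposition 1.2]{BG}.

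\begin{proposition}\label{super}
If $s\ge s^*$ and $m\ge m^*$, regular solutions exist, and each of them extends
to a G.S.
\end{proposition}

In Section \ref{HS} we treat the Hamiltonian system
\[
(SH)\qquad -\Delta u=|x|^av^\delta,\qquad -\Delta v=|x|^bu^\mu .
\]
The next statement is \cite[Theorem 1.4]{BG}; for $a=b=0$ see \cite{Mi},
\cite{SZ}, \cite{HV}. Its existence part complements the nonradial Liouville
theorem of the recent preprint \cite{OA}.

\begin{theorem}\label{ham}
Let $d=\frac{N+a}{\delta+1}+\frac{N+b}{\mu+1}-(N-2)$.

(i) $(SH)$ has a radial G.S. if and only if $d\le0$. It is unique up to scaling.

(ii) The Dirichlet problem in a ball has a positive radial solution if and only
if $d>0$.

(iii) Let $d=0$ and, exchanging the equations if necessary,
$\delta>\frac{N+a}{N-2}$. As $r\to\infty$, the G.S. satisfies
$u\sim c_1r^{2-N}$ and
\[
v\sim c_2\,r^{2+b-(N-2)\mu},\qquad v\sim c_2\,r^{2-N}\ln r,
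\qquad\text{or}\qquad v\sim c_2\,r^{2-N},
\]
according as $\mu$ is less than, equal to, or greater than $\frac{N+b}{N-2}$.
Here $c_1,c_2>0$.
\end{theorem}

We obtain (iii) from a monotonicity property, without linearization or center
manifolds.

In Section \ref{NV} we turn to the nonvariational system
\[
(SN)\qquad -\Delta u=|x|^au^sv^\delta,\qquad -\Delta v=|x|^au^\mu v^s,
\]
and prove \cite[Theorem 1.5]{BG}. The energy function is the one introduced in
\cite{BG}. A one-line factorization replaces their discussion of a cubic curve.

\begin{theorem}\label{nonvar}
System $(SN)$ has a radial G.S. whenever
\begin{equation}\label{curve}
\frac{N+a}{\delta+1}+\frac{N+a}{\mu+1}\le N-2+\frac{(N-2)s}{2}
\min\Big(\frac1{\delta+1},\frac1{\mu+1}\Big).
\end{equation}
\end{theorem}

Section \ref{NR}, which is independent of the others, concerns the possibly
nonradial solutions of
\[
(SL)\qquad -\Delta u=|x|^au^sv^{m+1},\qquad -\Delta v=|x|^au^{s+1}v^m .
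\]

\begin{theorem}\label{liou}
Let $N\ge3$, $a>-2$, $s,m\ge0$ and $s+m+1<\frac{N+2+2a}{N-2}$. Then $(SL)$ has
no positive solution in $\mathbb R^N\setminus\{0\}$ with
$u,v\in C^2(\mathbb R^N\setminus\{0\})\cap C(\mathbb R^N)$.
\end{theorem}

This contains \cite[Theorem 1.7]{BG}, which also assumes
$s+m+1<\frac{N+2}{N-2}$ and depends on the estimates of \cite{BR}. The method of
that section is not new. Moving spheres with a fixed center were used for
cooperative systems by Reichel and Zou \cite{RZ}, and are known to give the
optimal exponent for the scalar equation \cite{RZ}, \cite{DQ}. Our use of Hopf's
lemma follows \cite{LZ}.

We do not reprove \cite[Theorem 1.6]{BG}, on the radial potential system. Remark
\ref{counter} shows that its existence assertion needs an additional hypothesis.

\section{The scalar equation}\label{scal}

Let $u$ be a regular solution on $(0,R)$ of
\begin{equation}\label{eqK}
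-(r^{N-1}|u'|^{p-2}u')'=r^{N-1+a}K(r)u^s,
\end{equation}
where $K=1$, or $K=v^\delta$ for a regular solution $(u,v)$ of $(S)$. The
monotone function $r^{N-1}|u'|^{p-2}u'$ tends to $0$ at $0$, since otherwise $u$
would be unbounded there. Hence $u'<0$ and
\begin{equation}\label{flux}
r^{N-1}|u'|^{p-1}=\int_0^r\rho^{N-1+a}Ku^s\,d\rho .
\end{equation}
Likewise $v'<0$, so $Ku^s$ is nonincreasing. Set
$Z=r^{1+a}Ku^s/|u'|^{p-1}$. By \eqref{flux}, $(X,Z)\to(0,N+a)$ as $r\to0$, and
\begin{equation}\label{XZ}
0<Z\le N+a,\qquad X^{p-1}Z=r^{p+a}Ku^{s+1-p}.
\end{equation}
The Pohozaev function, in which $p'=p/(p-1)$,
\begin{align}
F&=\frac{r^N|u'|^p}{p'}+\frac{r^{N+a}Ku^{s+1}}{s+1}
-\frac{N-p}{p}\,r^{N-1}u|u'|^{p-1}\nonumber\\
&=r^{N-p}u^pX^{p-1}\Big(\frac{X-\kappa_p}{p'}+\frac Z{s+1}\Big),\label{F}
\end{align}
vanishes at $0$. By \eqref{eqK},
\begin{equation}\label{Fprime}
F'=\frac{r^{N-1+a}u^{s+1}}{s+1}\Big(\frac{N-p}{p}(s^*-s)K+rK'\Big).
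\end{equation}
In the case of $(S)$, these facts and Lemma \ref{box} also hold for $v$, with
$Y$ and $W=r^{1+b}u^\mu v^m/|v'|^{q-1}$ in place of $X$ and $Z$. The following
two lemmas are classical, see \cite{NS} for $a=0$.

\begin{lemma}\label{box}
The function $h=\kappa_pu+ru'=(\kappa_p-X)u$ is strictly decreasing. If
$R=\infty$, then $X<\kappa_p$.
\end{lemma}

\begin{proof}
We have $r^{\kappa_p}h'=(r^{(N-1)/(p-1)}u')'<0$ by \eqref{flux}. If $R=\infty$
and $h\le0$ somewhere, then $ru'\le h\le-c<0$ for large $r$, and $u$ cannot stay
positive.
\end{proof}

\begin{lemma}\label{scalar}
If $0\le s<s^*$, the equation $-\Delta_pu=r^au^s$ has no regular solution on
$(0,\infty)$.
\end{lemma}

\begin{proof}
For such a solution $X$ and $Z$ are bounded, and $F$ increases from $0$. By
\eqref{F},
\[
c\,r^{-(N-p)/p}\le u(r)\le u(0)\qquad\text{for } r\ge1,
\]
with $c>0$. Thus $X^{p-1}Z=r^{p+a}u^{s+1-p}$ is at least a positive multiple of
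$r^{p+a}$ if $s+1\le p$, and of $r^{(s^*-s)(N-p)/p}$ if $s+1>p$. In both cases
it is unbounded, a contradiction.
\end{proof}

\section{Global results}\label{glo}

Given continuous functions $u,v\ge0$, define $I,J$ by $I(0)=J(0)=0$ and
\begin{align*}
rI'(r)&=\Big(r^{p+a}\int_0^1\rho^{N-1+a}(u^sv^\delta)(r\rho)\,d\rho\Big)^{1/(p-1)},\\
rJ'(r)&=\Big(r^{q+b}\int_0^1\rho^{N-1+b}(u^\mu v^m)(r\rho)\,d\rho\Big)^{1/(q-1)}.
\end{align*}
Put $k=\frac{p+a}{p-1}>0$ and $\ell=\frac{q+b}{q-1}>0$. If $0\le u,v\le1$, then
\begin{equation}\label{equi}
0\le I'\le Cr^{k-1},\qquad 0\le J'\le Cr^{\ell-1}.
\end{equation}
These bounds are integrable at $0$, so $I,J,rI',rJ'$ depend continuously on
$(u,v)$ for the locally uniform convergence. We consider the system
\begin{equation}\label{eig}
u=1-\lambda I,\qquad v=1-\nu J,
\end{equation}
with unknown coefficients $\lambda,\nu\ge0$. It has two scaling properties.

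\smallskip
(a) The dilation $(u,v)\mapsto(u,v)(\cdot/L)$ changes $(\lambda,\nu)$ into
$(L^{-k}\lambda,L^{-\ell}\nu)$.

\smallskip
(b) If $\lambda,\nu>0$, a positive solution of \eqref{eig} gives a regular
solution $(c_1u,c_2v)$ of $(S)$. Indeed it suffices that
$c_1^{s+1-p}c_2^\delta=\lambda^{p-1}$ and $c_1^\mu c_2^{m+1-q}=\nu^{q-1}$. This
is a linear system in $\ln c_1,\ln c_2$, with determinant $-D\ne0$.

\begin{proof}[Proof of Theorem \ref{main}]
1) \emph{A fixed point.} Fix $\varepsilon\in(0,1)$, and let $\mathcal K$ be the
closed convex set of continuous maps $(u,v):[0,1]\to[\varepsilon,1]^2$. On
$\mathcal K$ define
\[
T(u,v)=(1-\lambda I,\,1-\nu J),\qquad
\lambda=\frac{1-\varepsilon}{I(1)+\sigma I'(1)},\quad
\nu=\frac{1-\varepsilon}{J(1)+\tau J'(1)} .
\]
Since $I,J$ are increasing, $T$ maps $\mathcal K$ into itself. Since
$u,v\ge\varepsilon$, the denominators are bounded away from $0$. So $T$ is
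continuous, and its range is equicontinuous by \eqref{equi}. By Schauder's
theorem, $T$ has a fixed point.

By (a) we can dilate it so that the two coefficients have sum $1$. We get a
solution $(u_\varepsilon,v_\varepsilon)$ of \eqref{eig} on some interval
$[0,R_\varepsilon]$, with values in $[\varepsilon,1]^2$, such that
\begin{equation}\label{norm}
\lambda_\varepsilon+\nu_\varepsilon=1,\qquad
\lambda_\varepsilon\,(I_\varepsilon+\sigma rI_\varepsilon')(R_\varepsilon)
=\nu_\varepsilon\,(J_\varepsilon+\tau rJ_\varepsilon')(R_\varepsilon)
=1-\varepsilon .
\end{equation}

2) \emph{The limit $\varepsilon\to0$.} Extend $u_\varepsilon,v_\varepsilon$
continuously by constants beyond $R_\varepsilon$. By \eqref{equi} and Ascoli's
theorem, along a sequence $\varepsilon\to0$ we have
$(u_\varepsilon,v_\varepsilon)\to(u,v)$ locally uniformly on $[0,\infty)$,
$(\lambda_\varepsilon,\nu_\varepsilon)\to(\lambda,\nu)$ with $\lambda+\nu=1$,
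and $R_\varepsilon\to R_0\in[0,\infty]$. The limit solves \eqref{eig} on
$[0,R_0)$. As $u(0)=v(0)=1$, we have $I',J'>0$ for $r>0$. So on $[0,R_0)$ each
of $u,v$ is either identically $1$, or nonnegative and strictly decreasing. In
particular both are positive there.

Suppose that $R_0=\infty$. If $\lambda,\nu>0$, then (b) gives a G.S., which is
excluded. If $\nu=0$, then $v\equiv1$ and $-\Delta_pu=r^au^s$, which contradicts
Lemma \ref{scalar}. The case $\lambda=0$ is symmetric.

Hence $R_0<\infty$, and \eqref{norm} gives
\[
\lambda\,(I+\sigma rI')(R_0)=\nu\,(J+\tau rJ')(R_0)=1 .
\]
This forces $\lambda,\nu,R_0>0$, and it is exactly \eqref{bc} at $R_0$. By (a)
we can change $R_0$ into $R$, and then (b) gives the required solution of $(S)$.

Assertion (ii) is the case $\sigma=\tau=0$. For (i) take $\sigma=1/\kappa_p$ and
$\tau=1/\kappa_q$. Then $u(R),v(R)>0$, and the functions $(\kappa_p-X)u$ and
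$(\kappa_q-Y)v$ vanish at $R$. By Lemma \ref{box} they are positive on $(0,R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
Step 1) and (b) provide a regular solution, for any $s,m\ge0$. If $s\ge s^*$,
every regular solution has $F<0$ by \eqref{Fprime}. Hence $X<\kappa_p$, that is,
$r^{\kappa_p}u$ increases. Similarly $r^{\kappa_q}v$ increases. So on a bounded
interval $u,v$ stay between two positive constants, and the fluxes \eqref{flux}
stay bounded. The solution therefore extends to $(0,\infty)$.
\end{proof}

\begin{remark}\label{counter}
The condition $s<s^*$ cannot be removed from Theorem \ref{main}. Consider
\[
-\Delta u=u^6v,\qquad -\Delta_3v=u^7\qquad\text{in }\mathbb R^4,
\]
for which $D=17$, $s=6>s^*=3$ and $m=0$. Here $F$ decreases from $0$, so $X<2$
and the Dirichlet problem has no positive radial solution. A radial G.S. would
satisfy $r^3u^7v^{-2}=Y^2W\le C$, thus $u=O(r^{-3/7})$ at infinity. Inserting
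this in \eqref{flux} and integrating from infinity, we find $u=O(r^{-4/7})$.
Repeating the step gives $u=O(r^{-10/7})$. Then $F=O(r^2u^2)$ tends to $0$,
which is impossible. So there is no radial G.S. either.

This is a potential system lying above the critical line of
\cite[Theorem 1.6]{BG}. Part (i) of that theorem, as stated in the arXiv
version, therefore needs a restriction such as $s<s^*$, $m<m^*$.
\end{remark}

\section{The Hamiltonian case}\label{HS}

In this section and the next one, $p=q=2$ and $m=s$. We set
\[
n=N-2,\qquad \alpha=\frac1{\mu+1},\qquad \beta=\frac1{\delta+1},\qquad
d=(N+a)\beta+(N+b)\alpha-n,\qquad P=r^nuv .
\]
In the variable $t=\ln r$, logarithmic differentiation gives $P_t=P(n-X-Y)$ and
the equations of \cite{BG}:
\begin{equation}\label{M}
\begin{aligned}
X_t&=X(X-n+Z),&\qquad Z_t&=Z(N+a-sX-\delta Y-Z),\\
Y_t&=Y(Y-n+W),& W_t&=W(N+b-\mu X-sY-W).
\end{aligned}
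\end{equation}
They imply $(PXY)_t=PXY(Z+W-n)$ and
\[
\Big[PX\big(Z+\tfrac s2X-N-a\big)\Big]_t
=PX\Big[(N+a)Y-(\delta+1)YZ-\tfrac s2X(n-X+Y)\Big],
\]
together with the symmetric identity. Hence the energy function of \cite{BG},
\begin{equation}\label{Phi}
\Phi=P\Big[XY+\beta X\big(Z+\tfrac s2X-N-a\big)
+\alpha Y\big(W+\tfrac s2Y-N-b\big)\Big],
\end{equation}
which vanishes at $r=0$, satisfies
\begin{equation}\label{Phit}
\Phi_t=P\Big[d\,XY-\tfrac s2\big(\beta X^2(n-X+Y)+\alpha Y^2(n-Y+X)\big)\Big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{ham}]
Here $s=0$, so $\Phi_t=d\,PXY$, and $D>0$ means $\alpha+\beta<1$. For a G.S. the
functions $X,Y,Z,W$ are bounded. Also $u,v\to0$ at infinity, because
$r^{2+a}v^\delta=XZu$ and $r^{2+b}u^\mu=YWv$.

\smallskip
1) \emph{Existence and nonexistence.} If $d\le0$, then $\Phi\le0$. A solution of
the Dirichlet problem would have $\Phi(R)=R^Nu'(R)v'(R)>0$. So there is none,
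and Theorem \ref{main} gives a G.S.

If $d>0$, a G.S. would satisfy
\[
r^dP=(PXZ)^\beta(PYW)^\alpha\le CP^{\alpha+\beta}.
\]
Then $P$ and $\Phi$ would tend to $0$ at infinity, although $\Phi$ increases
from $0$. So there is no G.S., and Theorem \ref{main} solves the Dirichlet
problem.

\smallskip
2) \emph{Uniqueness.} Take two G.S. After a scaling, $u_1(0)=u_2(0)$. By
\eqref{flux},
\[
u_i(r)=u_i(0)-\frac1n\int_0^r\big(1-(\rho/r)^n\big)\rho^{1+a}v_i^\delta\,d\rho,
\]
and similarly for $v_i$. If $v_1(0)=v_2(0)$, the two solutions coincide by
Gronwall's lemma. Otherwise, say $c=v_2(0)-v_1(0)>0$. As long as $v_2\ge v_1$ we
have $u_2\le u_1$, hence $v_2-v_1\ge c$. So this holds for all $r$, which
contradicts $v_2\to0$.

\smallskip
3) \emph{Behaviour for $d=0$.} Since $\delta\beta+\mu\alpha=2-\alpha-\beta>1$,
we cannot have both $n\delta\le N+a$ and $n\mu\le N+b$. So we may indeed assume
$n\delta>N+a$. Write $\hat Y=Y_t/Y$, $\hat Z=Z_t/Z$, $\hat W=W_t/W$. The
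identity $\Phi\equiv0$ and \eqref{M} give
\begin{equation}\label{hat}
\beta\frac{\hat Z}{Y}+\alpha\frac{\hat W}{X}=\alpha+\beta-1<0,\qquad
\hat Y_t=Y\hat Y+W\hat W,\qquad \hat Z_t=-\delta Y\hat Y-Z\hat Z .
\end{equation}

We claim that $\hat Z\le0$. If not, since $\hat Z\to0$ as $t\to-\infty$, there
is a time at which $\hat Z>0$ and $\hat Z_t>0$, and therefore $\hat Y<0$. As
long as $\hat Z>0>\hat Y$, the three relations \eqref{hat} give $\hat W<0$,
$\hat Y_t<0$ and $\hat Z_t\ge-Z\hat Z$. So these signs persist, and $Y$ decays
exponentially in $t$. As $Y=-(\ln v)_t$, this contradicts $v\to0$. In the same
way $\hat W\le0$.

Thus $Z,W$ have limits $Z_\infty,W_\infty$. Both $r|u'|$ and $u$ tend to $0$,
and the quotient of their derivatives is $n-Z$. By l'H\^opital's rule,
$X\to X_\infty=n-Z_\infty$, and likewise $Y\to Y_\infty=n-W_\infty$. From
$\hat Z\le0$ we get $\delta Y_\infty\ge2+a+X_\infty>0$, and similarly
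$X_\infty>0$.

If $W_\infty=0$, then $\lim\hat Z\le N+a-n\delta<0$. If $W_\infty>0$, then
$\lim\hat W=0$, and again $\lim\hat Z<0$, by \eqref{hat}. So
$Z=(\ln(r^{N-1}|u'|))_t$ is integrable at $t=\infty$, and
$r^nu=r^{N-1}|u'|/X$ has a finite positive limit. The three cases of (iii) now
follow from
\[
v=\frac{r|v'|}{Y}\sim\frac{r^{-n}}{Y_\infty}\int_0^r\rho^{N-1+b}u^\mu\,d\rho .
\qedhere
\]
\end{proof}

\section{The nonvariational case}\label{NV}

\begin{proof}[Proof of Theorem \ref{nonvar}]
Here $m=s$ and $m^*=s^*$, so by Proposition \ref{super} we may assume $s<s^*$.
Suppose that there is no radial G.S. Theorem \ref{main}(i) gives a regular
solution with $0<X,Y<n$ on $(0,R)$ and $X(R)=Y(R)=n$. Both $X^2(n-X+Y)$ and
$Y^2(n-Y+X)$ are positive, and one of them is at least $nXY$. Indeed, if for
instance $X\le Y$,
\[
Y^2(n-Y+X)-nXY=Y(Y-X)(n-Y)\ge0 .
\]
Condition \eqref{curve} reads $d\le\frac{ns}2\min(\alpha,\beta)$. Hence
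$\Phi_t\le0$ by \eqref{Phit}, and $\Phi(R)\le0$. But at $r=R$ formula
\eqref{Phi} gives
\[
\Phi=nP\Big[\beta Z+\alpha W+\frac{ns}{2}(\alpha+\beta)-d\Big]>0,
\]
a contradiction.
\end{proof}

\section{The nonradial Liouville theorem}\label{NR}

Again $n=N-2$. We shall use the following minimum principle: if $h\ge0$ is
superharmonic for $0<|x|<\rho$ and continuous for $0<|x|\le\rho$, then
\begin{equation}\label{minp}
h(x)\ge\min_{|y|=\rho}h(y)\qquad\text{for }0<|x|\le\rho .
\end{equation}
To see it, apply the usual principle to $h+\eta|x|^{-n}$ and let
$\eta\downarrow0$.

\begin{proof}[Proof of Theorem \ref{liou}]
Let $(u,v)$ be a solution. By \eqref{minp}, $u(0),v(0)>0$. For $w\in\{u,v\}$ and
$\lambda\ge0$ set
\[
w_\lambda(x)=w(\lambda x),\qquad w_\lambda^*(x)=|x|^{-n}w_\lambda(x/|x|^2).
\]
By assumption $\theta=4+2a-n(s+m)>0$. The pairs $(u_\lambda,v_\lambda)$ and
$(u^*_\lambda,v^*_\lambda)$ solve $(SL)$ with $|x|^a$ replaced by
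$\lambda^{2+a}|x|^a$ and $\lambda^{2+a}|x|^{a-\theta}$ respectively. They depend
continuously on $\lambda$ in $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$. At
$\lambda=0$ this follows from the interior gradient estimate for
$w_\lambda-w(0)$. The set
\[
\Lambda=\{\lambda\ge0:\ u_\lambda^*\ge u_\lambda\text{ and }
v^*_\lambda\ge v_\lambda\text{ for }0<|x|\le1\}
\]
is closed and contains $0$. We show that it is open in $[0,\infty)$.

Let $\lambda_0\in\Lambda$. In the punctured unit ball,
$h=w^*_{\lambda_0}-w_{\lambda_0}$ is nonnegative and superharmonic. It is not
identically zero: $-\Delta h>0$ if $\lambda_0>0$, and $h=w(0)(|x|^{-n}-1)$ if
$\lambda_0=0$. By the strong maximum principle, Hopf's lemma and \eqref{minp},
$h\ge2c(1-|x|)$ for some $c>0$. Choose $\rho\in(0,1)$ so small that the
oscillation of $w_\lambda$ on $\{|x|\le\rho\}$ is at most $c(1-\rho)$ for all
$\lambda\le\lambda_0+1$. Since $w^*_\lambda=w_\lambda$ on the unit sphere, the
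$C^1$ continuity gives, for $\lambda$ near $\lambda_0$,
\[
w^*_\lambda-w_\lambda\ge c(1-|x|)\qquad\text{for }\rho\le|x|\le1 .
\]
For $0<|x|<\rho$, we then get from \eqref{minp}
\[
w_\lambda^*(x)\ge\min_{|y|=\rho}w_\lambda^*(y)
\ge\min_{|y|=\rho}w_\lambda(y)+c(1-\rho)\ge w_\lambda(x).
\]
Thus $\Lambda$ is open, and $\Lambda=[0,\infty)$.

For $|y|\ge1$, the choice $\lambda=|y|^{1/2}$, $x=y/|y|^{3/2}$ yields
$|y|^{n/2}w(y)\ge w(y/|y|)$. Consequently, for some $c_0>0$,
\[
-\Delta(u+v)=|y|^au^sv^m(u+v)\ge c_0|y|^{\theta/2-2}(u+v)
\qquad\text{for }|y|\ge1 .
\]
Multiply by the first Dirichlet eigenfunction of the annulus $\{R<|y|<2R\}$,
whose eigenvalue is a constant times $R^{-2}$, and integrate by parts. We obtain
$R^{\theta/2}\le C$ for all $R\ge1$, a contradiction.
\end{proof}

\end{document}
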